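\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Mat}{Mat}

\title{Gaussians, a Weight Function\\ and the Dunkl Transform over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

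\begin{abstract}
The Dunkl transform of a real reflection group is unitary for a weight given by
powers of the discriminant, and it fixes the Gaussian. This paper constructs the
corresponding theory over every non-archimedean local field $F$, for the groups
$G(\ell,1,n)$, which include types $A$ and $B$ in all ranks. The transform acts on
functions of a monic polynomial of degree $n$ and the multiplicities are characters of
$F^\times$. Inversion and Plancherel theorems are proved and the kernel is written as
an explicit integral. For real multiplicities the weight is a power of the
discriminant times a quotient of zeta functions. The parameters for which it is
positive and the Gaussian has finite norm are found exactly; in type $B_n$,
$n\ge2$, they are $0<k_0<1$, $-\frac12<k_1<\frac32$. In type $A$ every module of the
symmetric group has a Gaussian, and all their inner products are evaluated. There is
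also a Heckman--Opdam transform. Its kernel deforms the characters of $GL_n(F)$ and its
spectral measure is the Plancherel measure of $GL_n(F)$ divided by an adjoint gamma
factor.

\medskip\noindent
\emph{Key words:} Dunkl transform; Gaussian weight function; local field; Plancherel
formula

\noindent
\emph{2020 Mathematics Subject Classification:} 33C52; 33C67; 22E35; 11S80
\end{abstract}

\section{Introduction}

Harmonic analysis for a finite real reflection group is built from a weight function,
a Gaussian, an exponential-type kernel and a Fourier transform \cite{deJeu}.
Dunkl \cite{Dunkl} constructed these for the two-dimensional module of $B_2$. He posed
the general problem of finding the weight, together with the multiplicities for which
it is positive and integrable. Shelley-Abrahamson \cite{SA} proved that the weight
exists, as a distribution, for all finite Coxeter groups; for positivity see
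\cite{ES,Griffeth}. These constructions depend on differential equations. Yet
Gaussians, powers of a discriminant and Fourier transforms make sense over any local
field. We show that the theory exists over every non-archimedean local field $F$, for
all the groups $G(\ell,1,n)$, and we determine the range of positivity and
integrability of the weight in this setting.

The underlying space is the set of monic $P\in F[t]$ of degree $n$, with no requirement
that the roots lie in $F$. Suppose $F[t]/(P)$ is a product of separable extensions with
residue fields of orders $q_1,\dots,q_r$, and let $D_P$ be the discriminant of its
maximal order. For the symmetric group and a real multiplicity $k$ the weight is
\begin{equation}\label{K}
K_k(P)=\left|\frac{\disc P}{D_P}\right|^{k-\frac12}
\prod_{i=1}^r\frac{1-q_i^{\,k-1}}{1-q_i^{-k}} .
\end{equation}
The first factor corresponds to the classical weight. The second restricts positivity
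to $0<k<1$. In this range we construct two unitary transforms, the analogues of the
Dunkl transform and of the hypergeometric transform of Heckman and Opdam \cite{Opdam}.

Our model is the Hamiltonian reduction of Kazhdan, Kostant and Sternberg \cite{KKS}.
Over $\mathbb C$ its quantum form identifies the invariant Dunkl operators with radial
parts of constant coefficient operators on matrices \cite{EG,GG,Gordon}. We apply the
same reduction to the Fourier transform of matrices over $F$. The study of quantum
integrable systems over arbitrary local fields is advocated in \cite{EFK}, and for
$n=1$ our operators are Hankel transforms of the kind treated in \cite{JL}. For
$\ell=1$ the orbital integrals used here are of the type occurring in the
Jacquet--Zagier trace formula \cite{JZ,Yang}. The closest earlier work is that of Yun
\cite{Yun}. He identified the orbital integral of the unit function, our Gaussian, with
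the zeta function of an order, and proved its functional equation by Tate's method. A
weight containing gamma factors of the algebra $F[t]/(P)$ appears in the Selberg
integral of Fu and Zhu \cite{FZ}. Integrating matrix coefficients to obtain inner
products is a standard device, see \cite{SV}.

Section~\ref{s2} defines the transform and proves the inversion and Parseval formulae.
Section~\ref{s3} describes the Gaussians and computes their pairings for the symmetric
group. The kernel is found in Section~\ref{s4}. Section~\ref{s5} derives the weight,
its range of positivity and the Plancherel theorem for real multiplicities.
Section~\ref{s6} treats the hypergeometric transform; it is the only section which uses
the representation theory of $GL_n(F)$.

\section{General results}\label{s2}

Let $F$ be a non-archimedean local field of any characteristic, with integers $\oo$,
prime element $\varpi$ and residue field $\mathbb F_q$. Fix an additive character
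$\psi$ which is trivial on $\oo$ but not on $\varpi^{-1}\oo$. The measure on $F^N$
gives $\oo^N$ volume $1$, $\|\cdot\|$ is the maximum norm, and $\cS(Y)$ denotes the
locally constant functions of compact support on $Y$. Let $G=GL_n(F)$. For a matrix $g$
write $|g|:=|\det g|$ and $\chi(g):=\chi(\det g)$, where $\chi$ is a quasi-character of
$F^\times$. Define $\re\chi$ by $|\chi(x)|=|x|^{\re\chi}$. For the Haar measure
$dg=|g|^{-n}\prod dg_{ij}$ the volume of $G(\oo)$ is
\[
\varphi_n:=\prod_{i=1}^n(1-q^{-i}).
\]

Let $B\cong F^n$ be the space of monic polynomials of degree $n$. It consists of the
$F$-points of the quotient of affine $n$-space by $G(\ell,1,n)$, the quotient map being
$x\mapsto\prod_i(t-x_i^\ell)$. The set $B'$ of separable $P$ with $P(0)\neq0$ is open
and has full measure. Identify $F_P:=F[t]/(P)$ with the space of row vectors by the
basis $t^{n-1},\dots,t,1$. The unit element is $e=(0,\dots,0,1)$. Each $y\in F_P$ also
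acts as a matrix, whose determinant is the norm of $y$. The matrix of $t$ is denoted by
$C_P$; its centralizer is $F_P$.

Let $V=\Mat_n(F)^\ell$, $X=V\times F^n$ and $\bG=G^\ell$. For
$g=(g_0,\dots,g_{\ell-1})\in\bG$ put $g_\ell:=g_0$ and
\[
(A_1,\dots,A_\ell,v)\,g:=
\big(g_0^{-1}A_1g_1,\dots,g_{\ell-1}^{-1}A_\ell g_\ell,\ vg_0\big).
\]
The action preserves the measure on $V$, so $\omega(g)\Phi(x):=|g_0|^{1/2}\Phi(xg)$ is
a unitary representation on $L^2(X)$. For $x=(A,v)$ let $\Pi=A_1\cdots A_\ell$ and
$\ch(x)=\ch(A):=\det(t-\Pi)$. Let $R(x)$ be the matrix with rows
$v\Pi^{n-1},\dots,v\Pi,v$ and let $\delta(x):=\det R(x)$. Set
\[
a_P:=(I,\dots,I,C_P),\qquad x_P:=(a_P,e),
\]
so that $R(x_Pg)=g_0$. The map $(P,g)\mapsto x_Pg$ is a homeomorphism from
$B'\times\bG$ onto the open set $\{\delta\ne0,\ \ch\in B'\}$, which has full measure,
and
\begin{equation}\label{jac}
dx=|g_0|\,dP\,dg.
\end{equation}
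Indeed, for $\ell=1$ the map is an isomorphism of schemes over $\mathbb Z$ from
$B\times GL_n$ to $\{\delta\neq0\}$, with inverse $(\ch,R)$. Its Jacobian is therefore a
power of $\det g$, up to sign, and equivariance determines the power. For $\ell>1$
first change the variables $A$ to $A_1,\dots,A_{\ell-1},\Pi$; this turns $dA$ into the
product of Haar measures on $G$ in $A_1,\dots,A_{\ell-1}$ and additive measure in $\Pi$.

\begin{definition}
A \emph{multiplicity} is a tuple $\mu=(\chi;\theta_1,\dots,\theta_\ell)$ of
quasi-characters of $F^\times$. Set
\[
\xi_\mu(x):=\chi(\delta(x))|\delta(x)|^{-1/2}\prod_{j=1}^\ell\theta_j(A_j),\qquad
\eta_\mu(g):=\chi(g_0)\prod_{j=1}^\ell\theta_j(g_{j-1}^{-1}g_j).
\]
For $\Phi\in\cS(X)$ and $P\in B'$ let
\begin{equation}\label{orb}
O_\mu\Phi(P):=\int_{\bG}(\xi_\mu\Phi)(x_Pg)\,|g_0|\,dg
=\theta_\ell(C_P)\int_{\bG}\Phi(x_Pg)\,\eta_\mu(g)|g_0|^{1/2}dg .
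\end{equation}
The \emph{Schwartz space} $\cS_\mu$ consists of the functions $O_\mu\Phi$.
\end{definition}

\begin{lemma}\label{conv}
Suppose $\re\chi>-\frac12$. Then \eqref{orb} converges absolutely and is locally
constant on $B'$. Also $\cS(B')\subset\cS_\mu$.
\end{lemma}

\begin{proof}
For $\Pi\in G$ let $\Phi_\theta(\Pi,v)$ be the integral of
$\Phi(A,v)\prod_j\theta_j(A_j)$ over $\{A_1\cdots A_\ell=\Pi\}$, with Haar measure in
$A_1,\dots,A_{\ell-1}$. When $|\Pi|$ is fixed all $A_j$ stay in a compact subset of $G$.
So $\Phi_\theta$ is locally constant, with compact support on each set where $|\Pi|$ is
constant, and
\begin{equation}\label{orb1}
O_\mu\Phi(P)=\int_G\Phi_\theta(g^{-1}C_Pg,eg)\,\chi(g)|g|^{1/2}dg .
\end{equation}
Write $g=xh$ with $x\in F_P^\times$. Since $C_P$ is regular semisimple, $h$ ranges over
a compact subset of $F_P^\times\backslash G$. The integral over $x$ is a Tate integral,
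which converges for $\re\chi>-\frac12$.

The characteristic polynomial map $F_P\to B$ is a local isomorphism at $t$. Thus each
$Q$ near $P$ is the characteristic polynomial of some $y\in F_P$ near $t$, and $R(y,e)$
is near $I$. Hence $O_\mu\Phi(Q)$ is given by \eqref{orb1} with $y$ in place of $C_P$.
The compact set of $h$ can be chosen independently of $y$ (the usual compactness lemma
for regular semisimple orbits). So the integrand does not depend on $y$ when $y$ is
close to $t$.

Finally choose a principal congruence subgroup $H\subset\bG(\oo)$ on which $\eta_\mu=1$.
If $f\in\cS(B')$ then $f=O_\mu\Phi_f$, where
\begin{equation}\label{lift}
\Phi_f(x_Pg):=\frac{f(P)\,1_H(g)}{\theta_\ell(C_P)\vol H},
\end{equation}
extended by zero.
\end{proof}

We need three involutions on multiplicities:
\[
\mu^\vee:=\big(\bar\chi^{-1};\bar\theta_1^{-1},\dots,\bar\theta_\ell^{-1}\big),\qquad
\mu^*:=\big(\chi;\theta_\ell^{-1},\dots,\theta_1^{-1}\big),\qquad
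\mu^\dagger:=\big(\chi^{-1};\theta_\ell,\dots,\theta_1\big).
\]
Multiply two integrals \eqref{orb}, with variables $hg$ and $h$, and use \eqref{jac}.
The result is
\begin{equation}\label{pair}
\int_B O_\mu\Phi\ \overline{O_{\mu^\vee}\Psi}\,dP
=\int_{\bG}\langle\omega(g)\Phi,\Psi\rangle\,\eta_\mu(g)\,dg .
\end{equation}
This holds when all the integrands are nonnegative. It also holds, with absolute
convergence, when the right side is finite for $|\Phi|$, $|\Psi|$, $|\eta_\mu|$.

\begin{definition}
Let $s:=\re\chi$ and $s_j:=\re\theta_j$. The multiplicity $\mu$ is \emph{admissible} if
$|s|<\frac12$ and $|s_i-s_j|<1$ for all $i$, $j$.
\end{definition}

The three involutions preserve admissibility. Let $\Phi_0$ be the characteristic
function of $X(\oo)$.

\begin{lemma}\label{adm}
The integral $\int_{\bG}\langle\omega(g)\Phi_0,\Phi_0\rangle|\eta_\mu(g)|\,dg$ is finite
if and only if $\mu$ is admissible. In that case \eqref{pair} converges absolutely for
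all $\Phi,\Psi\in\cS(X)$.
\end{lemma}

\begin{proof}
Any $\Phi$, $\Psi$ are bounded by a multiple of one dilate of $\Phi_0$, and dilations
commute with $\omega$. So the second statement follows from the first.

For $\lambda=(\lambda_{j,a})\in\mathbb Z^{\ell\times n}$, with $j$ taken modulo $\ell$,
let $\varpi^\lambda\in\bG$ be the corresponding tuple of diagonal matrices. The double
cosets $\bG(\oo)\varpi^\lambda\bG(\oo)$ cover $\bG$, each occurring at most $n!^\ell$
times. Their volumes are bounded above and below by constant multiples of
$\prod_j\prod_{a<b}q^{|\lambda_{j,a}-\lambda_{j,b}|}$, see
\cite[Chapter~V, \S2]{Macdonald}. A coordinate of $X$ which is multiplied by $\varpi^m$
contributes the factor $q^{-|m|/2}$ to
$\langle\omega(\varpi^\lambda)\Phi_0,\Phi_0\rangle$. Thus the integral is finite exactly
when $\sum_\lambda q^{-D(\lambda)-L(\lambda)}$ is, where
\begin{gather*}
D(\lambda)=\frac12\sum_a|\lambda_{0,a}|
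+\frac12\sum_j\sum_{a,b}|\lambda_{j,a}-\lambda_{j-1,b}|
-\sum_j\sum_{a<b}|\lambda_{j,a}-\lambda_{j,b}|,\\
L(\lambda)=s\sum_a\lambda_{0,a}+\sum_js_j\sum_a(\lambda_{j,a}-\lambda_{j-1,a}).
\end{gather*}
Suppose $\lambda$ has entries $0$ and $1$, with $d_j$ ones in row $j$. Then
\[
D(\lambda)=\frac12d_0+\frac12\sum_j(d_j-d_{j-1})^2,\qquad
L(\lambda)=sd_0+\sum_js_j(d_j-d_{j-1}).
\]
Adding one constant to all $s_j$ does not change $L$. So for admissible $\mu$ we may
assume $|s_j|<\frac12$, and then $D-|L|\ge\varepsilon>0$ on the finitely many nonzero
$\lambda$ of this kind. For general $\lambda$ and $m\geq1$ let $\lambda^{m,\pm}$ be the
indicator of the entries with $\pm\lambda_{j,a}\ge m$. Then
\[
(D+L)(\lambda)=\sum_{m\ge1}\big((D+L)(\lambda^{m,+})+(D-L)(\lambda^{m,-})\big)
\ge\varepsilon\max_{j,a}|\lambda_{j,a}|,
\]
and the series converges.

Conversely, convergence along the integer multiples of a nonzero $\lambda$ forces
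$|L(\lambda)|<D(\lambda)$. The choice $d=(1,\dots,1)$ gives $|s|<\frac12$. For
$1\le i<j\le\ell$ let $d$ be the indicator of $\{i,\dots,j-1\}$; this gives
$|s_i-s_j|<1$.
\end{proof}

The function $D$ is known in gauge theory as the dimension of a monopole operator, and
the series has the form of the monopole formula \cite{CHZ,GW}.

Define a nondegenerate symmetric form on $V$, and a partial Fourier transform, by
\[
(A\mid A'):=\sum_{j=1}^\ell\tr\big(A_jA'_{\ell+1-j}\big),\qquad
\widehat\Phi(A',v):=\int_V\Phi(A,v)\,\psi\big((A\mid A')\big)\,dA .
\]
Put $g^*_j:=g_{\ell-j}$. Then $(Ag\mid A'g^*)=(A\mid A')$, and therefore
\begin{equation}\label{equiv}
\widehat{\omega(g)\Phi}=\omega(g^*)\widehat\Phi,\qquad
\eta_{\mu^*}(g^*)=\eta_\mu(g).
\end{equation}

\begin{theorem}\label{T1}
Suppose $\mu$ is admissible. The formula
\[
\cF_\mu(O_\mu\Phi):=O_{\mu^*}\widehat\Phi
\]
defines a bijection $\cF_\mu\colon\cS_\mu\to\cS_{\mu^*}$, the \emph{Dunkl transform}.
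Its inverse is the transform attached to $\mu^*$ and $\bar\psi$. For $f\in\cS_\mu$ and
$h\in\cS_{\mu^\vee}$
\begin{equation}\label{parseval}
\int_B\cF_\mu f\ \overline{\cF_{\mu^\vee}h}\,dP=\int_Bf\,\bar h\,dP .
\end{equation}
If $\chi,\theta_1,\dots,\theta_\ell$ are unitary then $\cF_\mu$ extends to a unitary
operator on $L^2(B,dP)$.
\end{theorem}

\begin{proof}
By \eqref{equiv} and the Plancherel theorem on $V$, the right side of \eqref{pair} is
unchanged when $(\Phi,\Psi,\mu)$ is replaced by $(\widehat\Phi,\widehat\Psi,\mu^*)$.
Suppose $O_\mu\Phi=0$. It follows that $O_{\mu^*}\widehat\Phi$ is orthogonal to every
$O_{\mu^{*\vee}}\widehat\Psi$. These functions include $\cS(B')$, so
$O_{\mu^*}\widehat\Phi=0$. Thus $\cF_\mu$ is well defined and satisfies
\eqref{parseval}. Fourier inversion on $V$ gives the inverse. For unitary characters
$\mu^\vee=\mu$, so $\cF_\mu$ is an isometry from one dense subspace of $L^2(B,dP)$ onto
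another.
\end{proof}

Type $A$ is the case $\ell=1$, $\theta_1=1$, and type $B_n$ is the case $\ell=2$,
$\theta_1\theta_2=1$. In both cases $\mu^*=\mu$. Let $m$ be multiplication by
$\psi(\frac12\tr C_P^2)$ in type $A$ (assuming $\operatorname{char}F\ne2$) and by
$\psi(\tr C_P)$ in type $B$. It lifts to a quadratic character of $V$ whose associated
bilinear form is $(\cdot\mid\cdot)$. So Weil's relation \cite{Weil} descends to
$\cS_\mu$: the operator $(\cF_\mu m)^3$ is a constant of modulus one. This replaces the
$\mathfrak{sl}_2$-relations between $|x|^2$ and the Dunkl Laplacian.

\section{Gaussians and the symmetric group}\label{s3}

A \emph{real multiplicity} is one of the form
\begin{equation}\label{real}
\chi=|\cdot|^{\frac12-k},\qquad\theta_j=|\cdot|^{s_j},\qquad k,s_j\in\mathbb R .
\end{equation}
The involution $\mu\mapsto\mu^\vee$ replaces $(k,s_j)$ by $(1-k,-s_j)$. For $k<1$ define
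the \emph{Gaussian} $\cG_\mu:=\varphi_n^{-\ell}O_\mu\Phi_0$. Since
$\widehat\Phi_0=\Phi_0$ we have $\cF_\mu\cG_\mu=\cG_{\mu^*}$ for admissible $\mu$. In
terms of the lattices $L_j=\oo^ng_j^{-1}$, $0\le j<\ell$, formula \eqref{orb} becomes
\[
\cG_\mu(P)=\sum\vol(L_0)^{k-1}\prod_{j=1}^\ell[L_j:L_{j-1}]^{-s_j},
\]
summed over the chains of $\oo$-lattices
$1\in L_0\subset L_1\subset\dots\subset L_\ell=t^{-1}L_0$ in $F_P$. In type $A$ this
vanishes unless $P\in\oo[t]$, and then it is the value at $1-k$ of the zeta function of
the order $\oo[t]/(P)$, see \cite{Yun}.

For the rest of this section consider type $A$ with $0<k<1$. We attach a Gaussian to
every module of the symmetric group $S_n$. Let $\alpha=(\alpha_1,\dots,\alpha_n)$ be a
composition of $n$, with zero parts allowed. For $A\in\Mat_n(\oo)$ let $N_\alpha(A)$ be
the number of flags
\[
\mathbb F_q^n=U_0\supset U_1\supset\dots\supset U_n=0,\qquad
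\dim U_{a-1}/U_a=\alpha_a,
\]
which are stable under $A$ modulo $\varpi$. Set
$\cG^k_\alpha:=\varphi_n^{-1}O_\mu(N_\alpha\Phi_0)$. The permutation modules
$\mathbb C[S_n/S_\alpha]$, for partitions $\alpha$, form a basis of the representation
ring of $S_n$. So there is a unique additive map $\tau\mapsto\cG^k_\tau$ on modules which
sends $\mathbb C[S_n/S_\alpha]$ to $\cG^k_\alpha$. The trivial module gives $\cG_\mu$.
Related counts of flags and lattices occur in \cite{CM,KT}.

\begin{theorem}\label{T2}
Suppose $0<k<1$ and $\sigma$, $\tau$ are modules of $S_n$. Then
\begin{equation}\label{gram}
\int_B\cG^k_\sigma\,\cG^{1-k}_\tau\,dP=\frac1{n!}\sum_{w\in S_n}
\frac{\tr\sigma(w)\,\tr\tau(w)}{\det(1-q^{-k}w)\det(1-q^{k-1}w)},
\end{equation}
where $w$ acts on $\mathbb C^n$ by permuting the coordinates.
\end{theorem}

\begin{proof}
Let $I_{\alpha\beta}=\int_B\cG_\alpha^k\cG_\beta^{1-k}dP$. A chain $\cL$ of type
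$\alpha$ is a sequence of lattices $L_0\supset\dots\supset L_n=\varpi L_0$ in $F^n$ with
$\dim L_{a-1}/L_a=\alpha_a$. In \eqref{pair} replace the coset $gG(\oo)$ by the lattice
$L_0=\oo^ng^{-1}$. This gives
\[
I_{\alpha\beta}=\varphi_n^{-1}\sum_{\cL,\cL'}
\vol(L_0)^{k-1}\vol(L_0\cap L_0')\vol\Lambda .
\]
Here $\cL$ has type $\alpha$, $\cL'$ has type $\beta$ with $L'_0=\oo^n$, and $\Lambda$ is
the ring of matrices which preserve both chains. An isomorphism class of pairs
$(\cL,\cL')$ occurs $\varphi_n/\vol\Lambda^\times$ times in the sum.

Two lattice chains have a common adapted basis (the affine Bruhat decomposition). So
each pair is a direct sum of pairs of rank one. A pair of rank one is determined up to
isomorphism by the positions $a$, $b$ of the jumps of the two chains and the integer $j$
with $L_0=\varpi^{-j}L'_0$. Its endomorphism ring is the local ring $\oo$. By the
Krull--Schmidt theorem the class of $(\cL,\cL')$ is described by the multiplicities
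$m(a,b,j)$, and $\Lambda$ modulo its radical is $\prod\Mat_{m(a,b,j)}(\mathbb F_q)$.
Hence
\[
\frac{\vol\Lambda^\times}{\vol\Lambda}=\prod_{a,b,j}\varphi_{m(a,b,j)} .
\]
Put $u_1=q^{k-1}$ and $u_2=q^{-k}$. A summand $(a,b,j)$ contributes to
$\vol(L_0)^{k-1}\vol(L_0\cap L'_0)$ the factor $c_j$, where $c_j=u_1^j$ for $j\ge0$ and
$c_j=u_2^{-j}$ for $j<0$. Therefore $I_{\alpha\beta}$ is the coefficient of
$x^\alpha y^\beta$ in
\[
\prod_{a,b}\prod_{j\in\mathbb Z}\sum_{m\ge0}\frac{(x_ay_bc_j)^m}{\varphi_m}
=\prod_{a,b}\prod_{j\in\mathbb Z}\prod_{i\ge0}\frac1{1-x_ay_bc_jq^{-i}}
=\prod_{a,b}\prod_{i,j\ge0}\frac1{1-x_ay_bu_1^iu_2^j},
\]
by Euler's identity and $u_1u_2=q^{-1}$. The part of degree $n$ in $x$ of the last
product is
\[
\frac1{n!}\sum_{w\in S_n}\frac{p_w(x)p_w(y)}{\det(1-u_1w)\det(1-u_2w)},
\]
where $p_w$ is the product of power sums given by the cycle type of $w$. The coefficient
of $x^\alpha$ in $p_w$ is the trace of $w$ on $\mathbb C[S_n/S_\alpha]$. This proves
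\eqref{gram} for permutation modules, and both sides are additive.
\end{proof}

The right side of \eqref{gram} is the bigraded multiplicity of $\tau$ in the
$\sigma$-valued polynomials on $\mathbb C^n\oplus\mathbb C^n$. In Section~\ref{s5} the
left side is shown to be the inner product of $\cG_\sigma^k$ and $\cG_\tau^k$ for the
weight $K_k$.

\section{The kernel}\label{s4}

Return to general $\ell$ and admissible $\mu$. Let $M=\{p\in G:ep=e\}$, with right Haar
measure $dp=|p|^{1-n}\prod_{i<n}\prod_jdp_{ij}$; the measure $|p|^{-1}dp$ is left
invariant. For $v\ne0$ choose $h_v\in G$, depending measurably on $v$, with $eh_v=v$.
Then
\begin{equation}\label{mir}
g=ph_v,\qquad |g|\,dg=dp\,dv .
\end{equation}
Let $\bM=M\times G^{\ell-1}$ with the product measure, also written $dp$. We adapt
Harish-Chandra's argument for Fourier transforms of regular orbital integrals \cite{HC}.

Take $H$ as in \eqref{lift}; then $H^*=H$ and $\eta_{\mu^*}=1$ on $H$. Let
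$U=\{eg_0:g\in H\}$. For $v\in U$ define $\Psi_P(A',v)$ to be $(\vol U)^{-1}$ times the
average of $\psi((a_Pg\mid A'))$ over the coset $\{g\in H:eg_0=v\}$ of $H\cap\bM$. Put
$\Psi_P(A',v)=0$ for $v\notin U$. This function is $H$-invariant and is locally constant
in $(P,A',v)$. By \eqref{jac} and \eqref{lift}
\begin{equation}\label{hatlift}
\widehat{\Phi_f}=\int_Bf(P)\,\theta_\ell(C_P)^{-1}\Psi_P\,dP .
\end{equation}

\begin{lemma}\label{phase}
Suppose $\Omega\subset B'$ is compact. There is an $r_0$ such that $\Psi_P(A',v)=0$
whenever $P\in\Omega$, $\ch(A')\in\Omega$ and $\|A'\|>r_0$.
\end{lemma}

\begin{proof}
Let $Y\in V$ be nonzero, with $Y_1\cdots Y_\ell$ nilpotent, and let $P\in B'$. We claim
that $g\mapsto(a_Pg\mid Y)$ has no critical point on any coset $\{g\in\bG:eg_0=v\}$. The
function is invariant under left multiplication by the diagonally embedded group
$F_P^\times$, and the orbits of this group map submersively to $F^n$ by
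$g\mapsto eg_0$. So a critical point on the coset is a critical point on $\bG$. After
translating $Y$ we may assume that it is $g=1$. With $A=a_P$ and $Z_j=Y_{\ell+1-j}$ the
critical point equations are $Z_jA_j=A_{j+1}Z_{j+1}$, for $j$ modulo $\ell$. Thus
$Z_\ell$ commutes with $C_P$, so that $Z_\ell=y\in F_P$, and
$Z_1=\dots=Z_{\ell-1}=ty$. Then $y^\ell t^{\ell-1}$ is nilpotent. Since $F_P$ is reduced
and $t$ is invertible, $y=0$. This contradicts $Y\neq0$ and proves the claim.

Now write $A'=cY$ with $\|Y\|=1$. If $\ch(A')\in\Omega$ and $|c|\to\infty$ then $Y$
approaches the compact set of unit vectors with nilpotent product. So for large $|c|$
the functions $p\mapsto(a_Pph\mid Y)$ on $H\cap\bM$, with $P\in\Omega$ and $h\in H$,
belong to a compact analytic family without critical points. Their gradients are bounded
below and their second order Taylor remainders are uniformly bounded. Partition
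$H\cap\bM$ into balls whose radius is comparable to $|c|^{-2/3}$. For large $|c|$ the
function $\psi(c\,(a_Pph\mid Y))$ is, on each ball, a constant times a nontrivial
additive character. Its integral is zero.
\end{proof}

\begin{theorem}\label{T3}
Suppose $\mu$ is admissible and $P,Q\in B'$. The absolutely convergent integral
\begin{equation}\label{E}
E_\mu(P,Q):=\theta_\ell(C_P)^{-1}\int_{p\in\bM,\ \|a_Qp\|\le r}
\psi\big((a_P\mid a_Qp)\big)\,\xi_{\mu^*}(x_Qp)\,dp
\end{equation}
is independent of $r$ for large $r$, uniformly on compact sets. The kernel $E_\mu$ is
locally constant on $B'\times B'$ and
\[
\cF_\mu f(Q)=\int_BE_\mu(P,Q)f(P)\,dP,\qquad f\in\cS(B').
\]
\end{theorem}

\begin{proof}
Let $\Omega\subset B'$ be compact and open. By Lemma~\ref{phase} the map
$P\mapsto\Psi_P\cdot(1_\Omega\circ\ch)$ is locally constant from $\Omega$ to $\cS(X)$.
By Lemma~\ref{conv} the function $\theta_\ell(C_P)^{-1}O_{\mu^*}\Psi_P(Q)$ is locally
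constant on $\Omega\times\Omega$, and by \eqref{hatlift} it is the kernel of $\cF_\mu$
there. From \eqref{mir} and $H$-invariance
\[
O_{\mu^*}\Psi_P(Q)=\vol U\int_{\bM}\Psi_P(a_Qp,e)\,\xi_{\mu^*}(x_Qp)\,dp .
\]
For $r\ge r_0$ the domain may be restricted to $\|a_Qp\|\le r$. The function
$\xi_{\mu^*}(x_Qp)$ is integrable on this set, by Lemma~\ref{conv} applied to the
characteristic function of $\{\|A\|\le r\}\times U$. The set, the measure and
$\xi_{\mu^*}(x_Qp)$ are invariant under right multiplication by $H\cap\bM$. So the
average in the definition of $\Psi_P$ can be removed, which gives \eqref{E}.
\end{proof}

In type $A$ with real multiplicity $k$ the formula reads
\[
E(P,Q)=\int_M\psi\big(\tr(C_P\,p^{-1}C_Q\,p)\big)\,|p|^{-k}dp,
\]
truncated as in \eqref{E}. At the endpoint $k=0$ this expression is the Fourier
transform of an orbital integral on $\mathfrak{gl}_n(F)$. For $n=2$, $P=t^2-a$ and
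$Q=t^2-b$ it is
\[
\iint\psi\Big(az+\frac{b-u^2}{z}\Big)|z|^{-k-1}\,du\,dz .
\]
The integral over $u$ is a Gauss integral of size proportional to $|z|^{1/2}$. What
remains has the form of the Bessel integral of order $k-\frac12$, as in the classical
case of rank one.

\section{The weight function}\label{s5}

For a real multiplicity, \eqref{parseval} pairs $\cS_\mu$ with the different space
$\cS_{\mu^\vee}$. To obtain an inner product we look for a function $K$ such that
multiplication by $K$ maps the first space to the second and commutes with the
transform. Tate's functional equation takes the place of the differential system used
over $\mathbb R$.

Let $P\in B'$ and let $\lambda(x)$ be the coefficient of $t^{n-1}$ in $x\in F_P$. Then
$\lambda(xy)=xSy^T$ for a symmetric matrix $S$ with ones on the antidiagonal and zeros
below it. So $\det S=\pm1$, the measure on $F_P$ is self-dual for $\psi(\lambda(xy))$,
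and the matrix $Y$ of any element of $F_P$ satisfies $YS=SY^T$. For $\phi\in\cS(F_P)$ let
$\phi^\sharp(x)=\int\phi(y)\psi(\lambda(xy))\,dy$. Suppose $|\re\chi|<\frac12$. Tate's
local functional equation \cite{Tate}, applied to each field factor of $F_P$, shows
that there is a nonzero number $K_\chi(P)$, independent of $\phi$, such that
\begin{equation}\label{tate}
\chi(S)\int_{F_P^\times}\phi^\sharp(x)\,\chi(x)^{-1}|x|^{1/2}d^\times x
=K_\chi(P)\int_{F_P^\times}\phi(x)\,\chi(x)|x|^{1/2}d^\times x .
\end{equation}
Here $\chi$ and $|\cdot|$ are applied to the norm of $x$, and both integrals converge
absolutely. For $\Phi\in\cS(X)$ define
\[
\Phi^\dagger(A_1,\dots,A_\ell,w):=\int_{F^n}
\Phi(A_\ell^T,\dots,A_1^T,v)\,\psi(vw^T)\,dv .
\]
This operation commutes with $\Phi\mapsto\widehat\Phi$, because reversing and transposing
both arguments preserves $(A\mid A')$. For $\ell=1$ and $\Phi=\Phi_0$ the next result is
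the functional equation of \cite{Yun}.

\begin{proposition}\label{P1}
Suppose $|\re\chi|<\frac12$. Then $K_\chi\,O_\mu\Phi=O_{\mu^\dagger}\Phi^\dagger$ for all
$\Phi\in\cS(X)$. If $\mu$ is admissible then
$K_\chi\cF_\mu f=\cF_{\mu^\dagger}(K_\chi f)$ for $f\in\cS_\mu$.
\end{proposition}

\begin{proof}
Let $\check\Phi_\theta$ be the Fourier transform of $\Phi_\theta$ in the vector
variable. Since $G$ is unimodular, the measure which defines $\Phi_\theta$ is compatible
with reversal and transposition. So by \eqref{orb1}
\[
O_{\mu^\dagger}\Phi^\dagger(P)=\int_G
\check\Phi_\theta\big((g^{-1}C_Pg)^T,eg\big)\chi(g)^{-1}|g|^{1/2}dg .
\]
Substitute $g=S(h^T)^{-1}$. Then $(g^{-1}C_Pg)^T=h^{-1}C_Ph$ and
$\chi(g)^{-1}|g|^{1/2}=\chi(S)\chi(h)|h|^{-1/2}$. Write $h=x^{-1}h_0$ with
$x\in F_P^\times$ and $h_0\in F_P^\times\backslash G$, and set
$\phi(y)=\Phi_\theta(h_0^{-1}C_Ph_0,\,yh_0)$. The row vector $eg$ equals
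$xS(h_0^T)^{-1}$, so the value of $\check\Phi_\theta$ is $|h_0|\,\phi^\sharp(x)$. The
integral over $x$ is therefore $\chi(h_0)|h_0|^{1/2}$ times the left side of
\eqref{tate}. Replace it by the right side and integrate over $h_0$. By \eqref{orb1} the
result is $K_\chi(P)O_\mu\Phi(P)$. The second statement follows because $\mu$ and
$\mu^*$ have the same $\chi$, and $\mu^{*\dagger}=\mu^{\dagger*}$.
\end{proof}

We evaluate $K_\chi$ for $\chi=|\cdot|^{1/2-k}$. Let $\phi$ be the characteristic
function of the maximal order $\oo_P$ of $F_P$. Its volume is
$m=|D_P/\disc P|^{1/2}$. The dual lattice is a principal fractional ideal $c\,\oo_P$ of
volume $m^{-1}$. So $|c|=m^{-2}$ and $\phi^\sharp=m\,1_{c\oo_P}$. With
$\zeta_P(z)=\prod_i(1-q_i^{-z})^{-1}$ equation \eqref{tate} gives
\[
K_\chi(P)=m^{1-2k}\frac{\zeta_P(k)}{\zeta_P(1-k)},
\]
which is the function $K_k$ in \eqref{K}. That formula defines $K_k$ for all real
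$k\neq0$.

\begin{theorem}\label{T4}
Suppose $n\ge2$ and $\mu$ is a real multiplicity \eqref{real} with
$s_{\ell+1-j}=-s_j$ for all $j$.
\begin{enumerate}\itemsep=0pt
\item The weight $K_k$ is finite and positive exactly when $0<k<1$. For $k\notin[0,1]$
it takes both signs on nonempty open sets.
\item Suppose $0<k<1$. Then $\cG_\mu\in L^2(B,K_k\,dP)$ if and only if $|s_j|<\frac12$
for all $j$.
\item If $0<k<1$ and all $|s_j|<\frac12$ then $\cS_\mu$ is a dense subspace of
$L^2(B,K_k\,dP)$. The transform $\cF_\mu$ extends to a unitary operator on this space
and $\cF_\mu\cG_\mu=\cG_\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of the $r$ factors of the product in \eqref{K} is positive for $0<k<1$, negative
for $k\notin[0,1]$, zero at $k=1$ and infinite at $k=0$. Both $r=1$ and $r=2$ occur on
nonempty open subsets of $B'$. This proves the first statement.

The hypothesis on the $s_j$ means that $\mu^*=\mu$ and $\mu^\dagger=\mu^\vee$. Since
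$\Phi_0^\dagger=\Phi_0$, Proposition~\ref{P1} gives $K_k\cG_\mu=\cG_{\mu^\vee}$. By
\eqref{pair}, in which all integrands are now nonnegative, $\int_B\cG_\mu^2K_k\,dP$ is
$\varphi_n^{-2\ell}$ times the integral in Lemma~\ref{adm}. It is finite exactly when
$\mu$ is admissible, that is, when all $|s_j|<\frac12$.

In that case let $f,h\in\cS_\mu$. Then $K_kh\in\cS_{\mu^\vee}$, so $f\bar hK_k$ is
integrable. By Proposition~\ref{P1} and \eqref{parseval}
\[
\int_B\cF_\mu f\ \overline{\cF_\mu h}\,K_k\,dP
=\int_B\cF_\mu f\ \overline{\cF_{\mu^\vee}(K_kh)}\,dP=\int_Bf\,\bar h\,K_k\,dP .
\]
Finally $\cF_\mu$ maps $\cS_\mu$ onto itself, and $\cS_\mu$ contains the dense subspace
$\cS(B')$.
\end{proof}

For type $B_n$ put $k=k_0$ and $s_1=-s_2=(2k_1-1)/4$, and divide all functions by
$|P(0)|^{s_1}$. The measure becomes $|P(0)|^{k_1-1/2}K_{k_0}(P)\,dP$. When
$\operatorname{char}F\ne2$ its restriction to the polynomials $\prod_i(t-x_i^2)$,
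$x\in F^n$, is a constant multiple of the classical measure
\[
\prod_{i<j}|x_i^2-x_j^2|^{2k_0}\prod_i|x_i|^{2k_1}\,dx .
\]
By Theorem~\ref{T4} the region of positivity and integrability is the rectangle
\[
0<k_0<1,\qquad-\tfrac12<k_1<\tfrac32 .
\]
It does not depend on $F$ or on $n\geq2$.

In type $A$ we have $(N_\alpha\Phi_0)^\dagger=N_\alpha\Phi_0$, because a matrix over
$\mathbb F_q$ is conjugate to its transpose. Thus $K_k\cG_\tau^k=\cG_\tau^{1-k}$, and
\eqref{gram} is the Gram matrix of the Gaussians $\cG^k_\tau$ in $L^2(B,K_k\,dP)$. In
particular the normalizing constants $\nu_n:=\int_B\cG_\mu^2K_k\,dP$ are given by
\[
1+\sum_{n\ge1}\nu_nz^n=\prod_{i,j\ge0}\frac1{1-z\,q^{-ik-j(1-k)}} .
\]

\section{The hypergeometric transform}\label{s6}

This section concerns type $A$, with $|\re\chi|<\frac12$, and $O_\mu$ is written
$O_\chi$. We replace $\Mat_n(F)$ by $G$ and $dP$ by $d^\times P:=|P(0)|^{-n}dP$. Let
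$\cT$ be the set of irreducible tempered representations of $G$. Let $N\subset M$ be the
upper unitriangular group, with Lebesgue measure and the character
$\psi(\sum_ix_{i,i+1})$. The following known facts are used.

\begin{enumerate}\itemsep=2pt
\item[(a)] There is a measure $d\pi$ on $\cT$ with
$\int_Gu\,\overline{u'}\,dg=\int_\cT\tr(\pi(u)\pi(u')^*)\,d\pi$ for $u,u'\in\cS(G)$
\cite{Waldspurger}.

\item[(b)] Each $\pi\in\cT$ has a unique Whittaker model, and
$\langle W,W'\rangle=\int_{N\backslash M}W\overline{W'}\,dp$ is a $G$-invariant inner
product on it. The restrictions to $M$ include all smooth equivariant functions with
compact support modulo $N$. The functions $\widetilde W(g):=W(w_0(g^T)^{-1})$, where
$w_0$ is the antidiagonal permutation matrix, form the model of the contragredient
$\pi^\vee$ for $\bar\psi$ \cite{Bernstein,GK}.

\item[(c)] For $W$, $W'$ in the models of $(\pi,\psi)$, $(\pi^\vee,\bar\psi)$ and
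$\phi\in\cS(F^n)$ the integral
\[
Z(z,W,W',\phi)=\int_{N\backslash G}W(g)W'(g)\phi(eg)|g|^zdg
\]
converges absolutely for $\re z>0$. With $\check\phi$ the Fourier transform of $\phi$,
\[
Z(1-z,\widetilde W,\widetilde{W'},\check\phi)=\pm\gamma(z,\pi)\,Z(z,W,W',\phi),
\]
where the sign depends only on $\pi$ and $\gamma(z,\pi):=\gamma(z,\pi\times\pi^\vee,\psi)$
is the Rankin--Selberg factor. One has $|\gamma(z,\pi)\gamma(1-z,\pi)|=1$ \cite{JPSS}.
Taking $\phi$ concentrated near $e$ shows that
$\int_{N\backslash M}|W|^2|p|^adp<\infty$ for $a>-1$.

\item[(d)] If $\epsilon$ is the projection on the fixed vectors of a compact open
subgroup then the operator norm of $\epsilon\pi(g)\epsilon$ is at most $C\,\Xi(g)$, with
$C$ independent of $\pi\in\cT$. Here $\Xi$ is the spherical matrix coefficient of the
tempered representation induced from the trivial character of a Borel subgroup
\cite{CHH}.

\item[(e)] An element $z$ of the Bernstein center acts on $\cS(G)$, and
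$\pi(zu)=z(\pi)\pi(u)$. The functions $z(\pi)$ on $\cT$ are closed under conjugation. They
separate points, since a generic representation is determined by its supercuspidal
support. For fixed $u$ the supports of the $\pi\in\cT$ with $\pi(u)\neq0$ lie in a compact
set \cite{BD,Zelevinsky}.
\end{enumerate}

Suppose $h$ is integrable on $\cT$ and vanishes wherever $\pi(u)=0$, for some fixed $u$.
By (e) and the Stone--Weierstrass theorem
\begin{equation}\label{SW}
\int_\cT zh\,d\pi=0\ \ \forall z\ \Longrightarrow\ h=0,\qquad
\int_\cT|z|^2h\,d\pi\ge0\ \ \forall z\ \Longrightarrow\ h\ge0,
\end{equation}
almost everywhere.

\begin{definition}
For $u\in\cS(G)$ and $\pi\in\cT$ let
\begin{gather*}
o_\chi u(P):=\int_Mu(p^{-1}C_Pp)\,\chi(p)|p|^{-1/2}dp,\\
\Theta_\pi^\chi(u):=\sum_W\int_{N\backslash M}
(\pi(u)W)(p)\,\overline{W(p)}\,\chi(p)|p|^{-1/2}dp .
\end{gather*}
The sum is over an orthonormal basis of the vectors fixed by a compact open subgroup
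under which $u$ is bi-invariant.
\end{definition}

At the endpoint $\chi=|\cdot|^{1/2}$ the second formula gives the character
$\tr\pi(u)$. By (b) the distribution $\Theta_\pi^\chi$ is never zero.

Suppose $\Phi=u\otimes\phi$ with $\phi\in\cS(F^n)$. Choose $h_v\in F^\times G(\oo)$ in
\eqref{mir}, with $h_v\to I$ as $v\to e$, and let
\[
u^\flat(A)=\int u(h_v^{-1}Ah_v)\,\phi(v)\,\chi(h_v)|h_v|^{-1/2}dv .
\]
Only finitely many conjugates of $u$ occur, and $|h_v|=\|v\|^n$. So the integral
converges and $u^\flat\in\cS(G)$. By \eqref{mir}
\begin{equation}\label{flat}
O_\chi\Phi=o_\chi u^\flat,\qquad
\Theta_\pi^\chi(u^\flat)=\sum_W\int_{N\backslash G}
(\pi(u)W)(g)\,\overline{W(g)}\,\phi(eg)\chi(g)|g|^{1/2}dg .
\end{equation}
If $\phi$ has integral $1$ and is concentrated near $e$ then $u^\flat=u$. Hence the
functions $o_\chi u$ are exactly the $O_\chi\Phi$ with $\Phi\in\cS(G\times F^n)$. They
form a subspace of $\cS_\mu$ which contains $\cS(B')$.

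The next lemma is a case of the orthogonality relations of Duflo and Moore \cite{DM}. We
include a proof in order to fix the constant. Let $\rho$ be right translation on
$L^2(N\backslash M,\psi)$.

\begin{lemma}\label{orth}
Suppose $W$, $W'$ and $|\cdot|^{-1/2}W'$ belong to $L^2(N\backslash M,\psi)$. Then
\[
\int_M|\langle\rho(r)W,W'\rangle|^2dr=\|W\|_2^2\,\big\||\cdot|^{-1/2}W'\big\|_2^2 .
\]
\end{lemma}

\begin{proof}
By density assume that $W$, $W'$ are smooth with compact support modulo $N$. The change
of variable $r\mapsto r^{-1}$ gives the equivalent form
\begin{equation}\label{left}
\int_M|\langle\rho(r)W,W'\rangle|^2|r|^{-1}dr=\big\||\cdot|^{-1/2}W\big\|_2^2\,\|W'\|_2^2 .
\end{equation}
The case $n=1$ is trivial. Use induction, and denote the groups for $n-1$ by $G'$, $M'$,
$N'$. Then $N\backslash M=N'\backslash G'$. For
$r=\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ we have $dr=da\,db$, with
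Haar measure $da$ on $G'$. By \eqref{mir} for $G'$
\[
\langle\rho(r)W,W'\rangle=\int_{F^{n-1}}\psi(vb)J(v,a)\,dv,\qquad
J(v,a)=\int_{N'\backslash M'}W(ph_va)\,\overline{W'(ph_v)}\,|ph_v|^{-1}dp .
\]
By the Plancherel theorem in $b$ the integral to be computed is $\iint|J(v,a)|^2da\,dv$.
Write $h_va=r'h_w$ with $r'\in M'$, so that $da=|r'h_w|^{-1}dr'\,dw$, and apply
\eqref{left} for $M'$. The result is
\[
\iint|W(ph_w)|^2|ph_w|^{-1}dp\,dw\cdot\iint|W'(ph_v)|^2|ph_v|^{-2}dp\,dv,
\]
which by \eqref{mir} is the required product.
\end{proof}

\begin{theorem}\label{T5}
Suppose $|\re\chi|<\frac12$. The formula $\cH_\chi(o_\chi u)(\pi):=\Theta_\pi^\chi(u)$
defines a linear map into functions on $\cT$ modulo null sets.
\begin{enumerate}\itemsep=0pt
\item If $\chi$ is unitary then $\cH_\chi$ extends to a unitary operator from
$L^2(B,d^\times P)$ onto $L^2(\cT,d\pi)$.
\item If $\chi=|\cdot|^{1/2-k}$ with $0<k<1$ then $\cH_\chi$ extends to a unitary operator
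from $L^2(B,K_k\,d^\times P)$ onto
\[
L^2\left(\cT,\ \frac{d\pi}{|\gamma(k,\pi\times\pi^\vee,\psi)|}\right).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\zeta=\chi|\cdot|^{-1/2}$, so that $-1<\re\zeta<0$, and let $\chi'=\bar\chi^{-1}$.
We first prove
\begin{equation}\label{HO}
\int_Bo_\chi u\ \overline{o_{\chi'}u'}\,d^\times P
=\int_\cT\Theta_\pi^\chi(u)\,\overline{\Theta_\pi^{\chi'}(u')}\,d\pi .
\end{equation}
The left side converges absolutely by Lemma~\ref{adm}. By \eqref{jac} and \eqref{mir} the
Haar measure of $G$ in the coordinates $A=p^{-1}C_Pp$ is $d^\times P\,dp$. So by (a) the
left side equals
\begin{equation}\label{double}
\int_M\int_Gu(r^{-1}Ar)\,\overline{u'(A)}\,dA\ \zeta(r)\,dr
=\int_M\int_\cT\tr\big(\pi(r)\pi(u)\pi(r)^{-1}\pi(u')^*\big)\,d\pi\ \zeta(r)\,dr .
\end{equation}
Factor $\zeta=\alpha\bar\beta$ with quasi-characters satisfying $\re\alpha=\re\beta$. Let
$W_1,\dots,W_4$ be in the model of $\pi$. Apply the polarized form of Lemma~\ref{orth} to
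$\alpha W_1$, $\beta W_2$, $\bar\alpha^{-1}W_3$, $\bar\beta^{-1}W_4$; its hypotheses hold
by (c). Since
$\langle\rho(r)\alpha W_1,\bar\alpha^{-1}W_3\rangle=\alpha(r)\langle\pi(r)W_1,W_3\rangle$
we obtain
\begin{multline}\label{four}
\int_M\langle\pi(r)W_1,W_3\rangle\,\overline{\langle\pi(r)W_2,W_4\rangle}\,\zeta(r)\,dr\\
=\int_{N\backslash M}W_1\overline{W_2}\,\chi(p)|p|^{-1/2}dp\cdot
\overline{\int_{N\backslash M}W_3\overline{W_4}\,\chi'(p)|p|^{-1/2}dp},
\end{multline}
with absolute convergence. In particular $\int_M\Xi^2|\zeta|\,dr<\infty$. By (d) the trace
in \eqref{double} is bounded by $C^2\Xi(r)^2$ times the product of the Hilbert--Schmidt
norms of $\pi(u)$ and $\pi(u')$, and this product is integrable by (a). So the integrals
in \eqref{double} can be interchanged. Write $\pi(u)$ and $\pi(u')$ as finite sums of
operators $\langle\cdot,W_2\rangle W_1$ and $\langle\cdot,W_4\rangle W_3$. Then
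\eqref{four} gives \eqref{HO}, with an integrable right side.

For $z$ in the center $\Theta^\chi_\pi(zu)=z(\pi)\Theta^\chi_\pi(u)$. Also $\cS(G)$ has a
countable basis, and at each $\pi$ the distribution $\Theta_\pi^\chi$ is nonzero on some
element of it. By \eqref{SW}, a function on $\cT$ whose product with every
$\overline{\Theta_\pi^\chi(u)}$ is integrable with integral zero must vanish almost
everywhere. The same is true for $\chi'$. Together with \eqref{HO} this shows that
$\cH_\chi$ is well defined. It also shows that the range of $\cH_\chi$ is dense in each
of the two cases, once the map is known to be isometric. For unitary $\chi$ we have
$\chi'=\chi$, and the isometry is \eqref{HO}.

Let $\chi=|\cdot|^{1/2-k}$, so that $\chi'=\chi^{-1}$, and let $f=O_\chi(u\otimes\phi)$.
By Proposition~\ref{P1}, $K_kf=O_{\chi'}(u^T\otimes\check\phi)$, where $u^T(A)=u(A^T)$. By
(b) the map $\iota W:=\overline{\widetilde W}$ is an antilinear involution of the model of
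$\pi$, and $\iota\pi(g)=\pi((g^T)^{-1})\iota$. It is antiunitary by the uniqueness of the
invariant inner product, and $\pi(u^T)=\iota\,\pi(u)^*\iota$. Thus a term
$\langle\cdot,W_2\rangle W_1$ of $\pi(u)$ gives the term
$\langle\cdot,\iota W_1\rangle\,\iota W_2$ of $\pi(u^T)$. By \eqref{flat} these terms
contribute
\[
Z\big(1-k,W_1,\overline{W_2},\phi\big)\quad\text{to }\cH_\chi f,\qquad
Z\big(k,\widetilde{W_1},\widetilde{\overline{W_2}},\check\phi\big)\quad
\text{to }\cH_{\chi'}(K_kf).
\]
By (c) there is a function $c(\pi)$, independent of $f$, with
$\cH_{\chi'}(K_kf)=c\,\cH_\chi f$ and $|c(\pi)|=|\gamma(k,\pi)|^{-1}$. It is finite and
nonzero because both families of integrals converge and neither vanishes identically. Now
\eqref{HO} gives
\[
\int_B|f|^2K_k\,d^\times P=\int_\cT|\cH_\chi f|^2\,\bar c\,d\pi
\]
for all $f=o_\chi u$. The left side is nonnegative, so $\bar c=|c|$ almost everywhere by
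\eqref{SW}. This is the isometry in the second statement.
\end{proof}

For comparison with the real case let $\Gamma_F(z)=(1-q^{z-1})/(1-q^{-z})$. On the
unramified principal series, with parameter $\lambda\in\mathrm i\mathbb R^n$, the spectral
density in Theorem~\ref{T5} is a constant multiple of
\[
\prod_{i\neq j}\frac{\Gamma_F(k+\lambda_i-\lambda_j)}{\Gamma_F(\lambda_i-\lambda_j)} .
\]
With Euler's gamma function in place of $\Gamma_F$ this is the density of Heckman and
Opdam.

\section{Closing remarks}

The results are limited to the groups $G(\ell,1,n)$, and Theorems~\ref{T2} and~\ref{T5}
to the symmetric group. They do not bear on the positivity of the matrix weights of real
reflection groups. The weight found here is scalar, and modules of the group enter only
through the Gaussians $\cG^k_\tau$. Theorem~\ref{T4} describes the weight produced by
Proposition~\ref{P1}; we have not proved that it is the only invariant one, nor examined
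unitary subquotients outside the open region.

Formula \eqref{K} has a meaning for every Weyl group. A regular $F$-point of the quotient
determines a Galois action on the reflection representation, and the gamma factor of this
action can take the place of the gamma factor of $F[t]/(P)$. The right side of
\eqref{gram} is also defined for every reflection group. This suggests that the transform
exists in general. Our proofs depend on a linear space with a generically free group
action and a suitable relative invariant $\delta$, and we know of no substitute for it in
the exceptional types.

\end{document}
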